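# A short proof of Sakai's formula for the inverse period map of $U\oplus E_8(-1)$-polarized K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai conjectured a formula for the Weierstrass coefficients of a $U\oplus E_8(-1)$-polarized K3 surface in terms of its periods. Clingher, Malmendier and Williams proved it using a second family of K3 surfaces and Sakai's solution of a linear system in 76 unknowns. We give a direct proof. By counting the order of a discriminant, we show that the Fourier–Jacobi order of a modular form can be read off from the monomials in its expression in the Weierstrass coefficients. This implies both that the geometric coefficients satisfy Sakai's conditions and that no other modular forms do.

## 1. The theorem

Let $L=U\oplus U\oplus E_8(-1)$ and $\Gamma=\mathrm O^+(L)$. Using standard bases $e_i,f_i$ of the two copies of $U$, write the points of the period domain $\mathcal D$ as
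$$Z=(\tfrac12 z\cdot z-\tau\rho)e_1+f_1+\tau e_2+\rho f_2+z,\qquad \tau,\rho\in\mathbb H,\quad z\in E_8\otimes\mathbb C .$$
Let $M_*=\bigoplus M_k$ be the ring of modular forms for $\Gamma$. Each $F\in M_k$ has a Fourier–Jacobi expansion
$$F=\sum_{m\ge0}\phi_m(\tau,z)p^m,\qquad p=e^{2\pi i\rho}.$$
We write $\operatorname{ord}F$ for the least $m$ with $\phi_m\not\equiv0$, and extend $\operatorname{ord}$ to quotients. The coefficient $\phi_0$ is independent of $z$, and $F(\tau,0,\rho)$ is a modular form of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$ in each variable. As usual, $E_4,E_6,\Delta$ are the normalized elliptic modular forms.

Every $U\oplus E_8(-1)$-polarized K3 surface has a Weierstrass model in Hashimoto–Ueda form:
$$
y^2=x^3+f(t)x+g(t),\qquad
\begin{aligned}
f&=C_4t^4+C_{10}t^3+C_{16}t^2+C_{22}t+C_{28},\\
g&=t^7+C_{12}t^5+C_{18}t^4+C_{24}t^3+C_{30}t^2+C_{36}t+C_{42}.
\end{aligned}\tag{1}
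$$
Requiring the period vector of $dx\wedge dt/y$ to be a fixed constant multiple of $Z$ makes each $C_k$ an element of $M_k$ [HU]. We call $(C_k)$ the *geometric tuple*. It is the inverse period map. Changing the constant rescales it by $C_k\mapsto\lambda^kC_k$ with $\lambda\in\mathbb C^\times$.

### Sakai's conditions

Take any tuple of forms $C_k\in M_k$ with $C_4\neq0$. Put $t=s+t_0$ in (1), where $t_0=-C_{10}/(4C_4)$. Then
$$f=A_0s^4+A_2s^2+A_3s+A_4,\qquad g=s^7+B_0s^6+B_1s^5+\dots+B_6,\tag{2}$$
with $A_0=C_4$ and $B_0=7t_0$. Sakai's conditions are
$$A_0=-3E_4(\tau)+O(p),\qquad B_0=2E_6(\tau)+O(p),\qquad \operatorname{ord}A_i\ge i,\qquad \operatorname{ord}B_j\ge j.\tag{S}$$

Sakai himself uses the equation
$$Y^2=4X^3-(\varphi_4u^4+\varphi_{10}u^3+\dots+\varphi_{28})X+4u^7-(\varphi_{12}u^5+\dots+\varphi_{42}).\tag{3}$$
The substitution $t=\mu^6u$, $x=\mu^{14}X$, $y=\mu^{21}Y/2$ with $\mu^2=-12$ brings (3) to the form (1). It multiplies each coefficient of weight $k$ by $-\frac14(-12)^{k/2}$, both before and after the translation. His boundary values $E_4/12$ and $E_6/216$ become $-3E_4$ and $2E_6$, so his conditions [S1, (5.5)] become (S).

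Sakai's forms $\varphi_k$ are the polynomials in orthogonal Eisenstein series that he obtained by solving these conditions [S1, Appendix A]. We use only this defining property of them.

**Theorem.**

(a) *The geometric tuple can be scaled so that it satisfies* (S).

(b) *No other tuple of modular forms satisfies* (S).

(c) *Consequently, with this scaling,*
$$C_k=-\tfrac14(-12)^{k/2}\varphi_k\qquad(k=4,10,12,16,18,22,24,28,30,36,42).$$
*Thus Sakai's equation* (3) *is the Hashimoto–Ueda family, and it gives the inverse period map at every point of $\mathcal D$.*

The scaling in (a) has $C_4=-3E_4+O(p)$ and $C_{10}=\frac{24}7E_4E_6+O(p)$, so it is the one used in [CMW2].

### Previous results

Explicit inverse period maps were known on the subfamily of Picard rank 18 by Inose [I], and on that of rank 17 by Kumar [K] and Clingher–Doran [CD].

Sakai [S1] showed by computation that (S) has exactly one solution. He expanded the Eisenstein generators of Dieckmann–Krieg–Woitalla [DKW] through order $p^6$ in terms of $E_8$ Jacobi forms, and solved an overdetermined linear system in 76 unknowns. He conjectured (c).

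Clingher, Malmendier and Williams proved (c) in [CMW2, Theorem 3.7]. To my knowledge theirs is the only previous proof. For (a), they construct a second genus-one pencil on $U\oplus D_8(-1)$-polarized K3 surfaces, take its relative Jacobian, and compare periods by Ogg–Shafarevich theory. They then import the Fourier–Jacobi orders of the $D_8$ coefficient forms from [CMW1, §5], where those forms are constructed by way of the $A_n$ families. For (b), they use [DKW] and Sakai's computation. Their paper also treats Kulikov models and the $E_7$ and $E_6$ families, which we do not discuss.

### What is new

Our proof stays within the family (1). It uses no auxiliary K3 family, no Eisenstein generators or lifts, no structure theory of Jacobi forms, and no machine computation. Parts (a) and (b) also give a computation-free proof that (S) has exactly one solution.

Both parts follow from Proposition 2, which determines the exact order of every modular form. That proposition comes down to the identity
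$$2\,\bigl[(2+3+4)+(1+2+\dots+6)\bigr]=60=12\cdot11-3\cdot24 .$$

## 2. Classical facts used

From now on $(C_k)$ is the geometric tuple. We use four facts. None of them gives the order in $p$ of any cusp form.

**(F1) The moduli space** ([HU, §§1, 3, 4], after Brieskorn, Looijenga and Shiga). The ring $M_*$ is the polynomial ring in the $C_k$, so $\mathbb P=\operatorname{Proj}\mathbb C[C_4,\dots,C_{42}]$ is the Baily–Borel compactification of $\Gamma\backslash\mathcal D$. Its boundary is the locus where (1) is not a K3 surface, namely the curve
$$f=a(t-b)^4,\qquad g=(t-b)^6(t+6b).$$
This curve consists of the one-dimensional cusp $\rho=i\infty$ and one further point.

**(F2) The branch divisor** [HU, §§4, 6]. In codimension one, $\mathcal D\to\Gamma\backslash\mathcal D$ is branched only along one prime divisor, with ramification index two. The reduced equation of this divisor is the polynomial
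$$\Psi=\operatorname{Disc}_t(4f^3+27g^2)\big/\operatorname{Res}_t(f,g)^3 .$$

**(F3) Coordinates at a one-dimensional cusp** ([AMRT]; see also [M]). Let $\Gamma'\subset\Gamma$ be a neat normal subgroup of finite index. Then $\Gamma'\backslash\mathcal D$ has a smooth projective toroidal compactification $T$, and the quotient map extends to a morphism $T\to\mathbb P$. At each point over the one-dimensional cusp, after a translation by $\Gamma$, the functions $(\tau,z,p^{1/N})$ are local coordinates on $T$ for some integer $N\geq1$. The boundary there is $p=0$.

**(F4) Reducible fibres** [SS]. On an elliptic K3 surface with a section, consider the algebraic $(-2)$-classes orthogonal to the fibre and the section. They form a root system. Its irreducible components correspond to the reducible fibres, that is, to the singular points of the Weierstrass model. A component is $E_8$ exactly when $f$ vanishes to order at least $4$ and $g$ to order $5$ at that fibre.

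## 3. Fixing the scale

We first restrict to $z=0$. The result is Inose's formula [I], and we include a proof.

**Lemma 1.** *After rescaling, $A_0=-3E_4+O(p)$ and $B_0=2E_6+O(p)$. Moreover $\operatorname{ord}B_1\le1$.*

*Proof.* Set $z=0$, and let a prime denote a function of $\rho$. The elliptic modular forms of weights $4$ and $10$ are the multiples of $E_4$ and $E_4E_6$. By (F1), $C_4$ does not vanish identically on the cusp. Hence
$$A_0=\alpha E_4E_4',\qquad B_0=-\frac{7C_{10}}{4C_4}=\beta E_6E_6',\qquad\alpha\ne0 .$$
In particular $t_0$, and with it every $A_i$ and $B_j$, restricts to a holomorphic modular form in each variable.

Since $z=0$, the summand $E_8(-1)$ of $L$ is algebraic. By (F4) there is a second $E_8$ fibre besides the one at $t=\infty$. Wherever $A_0\ne0$, it lies at the quadruple root of $f$, which is $s=0$. By continuity, on all of $z=0$ the surface is
$$y^2=x^3+A_0s^4x+s^5(s^2+B_0s+B_1).$$
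By (F1) the weight-$12$ form $B_1$ vanishes nowhere, so $B_1=\gamma\Delta\Delta'$ with $\gamma\neq0$. This has a simple zero in $p$. Therefore $\operatorname{ord}B_1\le1$ before restriction.

Now also set $\tau=\rho$. The root $e_2-f_2$ becomes algebraic, so by (F4) the Weierstrass model has a singular point with $s\ne0,\infty$. Over $s\neq0,\infty$ the model is isomorphic to
$$y^2=x^3+A_0x+(s+B_0+B_1/s).$$
At a singular point we have $s^2=B_1$ and $4A_0^3+27(B_0+2s)^2=0$. Letting $\tau=\rho\to i\infty$ gives $4\alpha^3+27\beta^2=0$.

We can therefore rescale so that $(\alpha,\beta)=(-3,2)$. The constant Fourier–Jacobi coefficients of $C_4$ and $C_{10}$ do not depend on $z$, so the lemma follows. ∎

We keep this scaling from now on.

## 4. Order equals index

Let $R=\mathbb C[A_0,A_2,A_3,A_4,B_0,\dots,B_6]$. Undoing the translation by $t_0=B_0/7$ shows that
$$M_*\subset R\subset M_*[C_4^{-1}].$$
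So the eleven generators of $R$ are algebraically independent. The weight of $A_i$ is $4+6i$, and that of $B_j$ is $6+6j$.

Give $A_i$ the *index* $i$ and $B_j$ the index $j$, and let indices add under multiplication. For nonzero $F\in R$, let $\nu(F)$ be the least index of a monomial occurring in $F$.

**Proposition 2.** *If $F\in R$ is nonzero and homogeneous in weight, then $\operatorname{ord}F=\nu(F)$.*

The idea is that $\nu$ is the order of vanishing along the exceptional divisor of a weighted blow-up. We show that the invariant volume form has a pole along this divisor. That forces it to be the divisor $p=0$.

*Proof.* **Step 1: $\nu(\Psi)\ge60$.** Substitute $A_i=\epsilon^ia_i$ and $B_j=\epsilon^jb_j$, with general constants $a_i,b_j$. Then $\nu$ is the order in $\epsilon$. Discriminants and resultants are invariant under translation, so we may compute them from (2). We have
$$f|_{s=\epsilon S}=\epsilon^4\bar f(S),\qquad g|_{s=\epsilon S}=\epsilon^6\bigl(\bar g(S)+\epsilon S^7\bigr),$$
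where $\bar f=\sum a_iS^{4-i}$ and $\bar g=\sum b_jS^{6-j}$ are coprime. Hence
$$\operatorname{Res}(f,g)=a_0^7\prod_{f(r)=0}g(r)$$
has order exactly $4\cdot6=24$.

The polynomial $4f^3+27g^2$ has degree $14$ in $s$ and leading coefficient $27$, so its roots stay bounded as $\epsilon\to0$. At $s=\epsilon S$ it equals $\epsilon^{12}\bigl(4\bar f^3+27\bar g^2+O(\epsilon)\bigr)$, and $4\bar f^3+27\bar g^2$ has degree $12$. So twelve of the roots are $O(\epsilon)$, and the discriminant has order at least $12\cdot11=132$. Thus
$$\nu(\Psi)\ge132-3\cdot24=60 .$$

**Step 2: the volume form has a pole on the blow-up.** The open set $V=\{C_4C_{10}\ne0\}\subset\mathbb P$ is $\mathbb C^\times\times\mathbb C^9$, with coordinates
$$w_1=\frac{B_0^2}{A_0^3},\qquad
(\xi_1,\dots,\xi_9)=\Bigl(\frac{B_1}{B_0^2},\frac{B_2}{B_0^3},\dots,\frac{B_6}{B_0^7},\ \frac{A_2}{A_0B_0^2},\frac{A_3}{A_0B_0^3},\frac{A_4}{A_0B_0^4}\Bigr).$$
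By (F1) it meets the boundary in $\{\xi=0\}$. The indices of the $\xi_l$ are
$$(d_1,\dots,d_9)=(1,2,3,4,5,6,2,3,4),\qquad \textstyle\sum d_l=30.$$
Let $W\to V$ be the birational chart with coordinates $(\epsilon,w_1,\dots,w_9)$ given by
$$\xi_1=\epsilon,\qquad \xi_l=\epsilon^{d_l}w_l\quad(2\le l\le9).$$

For $F\in R$ of weight $k$, put $F^\circ=F\cdot(A_0/B_0)^{k/2}$. This is a regular function on $V$. It vanishes to order $\nu(F)$ along the divisor $\epsilon=0$ of $W$, and $\operatorname{ord}F^\circ=\operatorname{ord}F$ by Lemma 1.

Let $\omega=d\tau\wedge dz\wedge d\rho$, where $dz=dz_1\wedge\dots\wedge dz_8$. Up to sign, $\omega$ transforms under $\Gamma$ with weight $-10$. So $\theta=(C_{10}\,\omega)^{\otimes2}$ is $\Gamma$-invariant and descends to the quotient.

A double cover $v=\zeta^2$ satisfies $(d\zeta)^2=(dv)^2/4v$. By (F2), in codimension one on $V$ the form $\theta$ therefore has a simple pole along $\Psi=0$ and no other zeros or poles. Write
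$$\theta=\frac{h}{\Psi^\circ}\,(dw_1\wedge d\xi_1\wedge\dots\wedge d\xi_9)^{\otimes2}.$$
Both $h$ and $1/h$ are holomorphic outside codimension two. By Hartogs' theorem they are holomorphic on all of $V$, including the boundary curve.

Put $dw=dw_1\wedge\dots\wedge dw_9$. Since $\sum d_l=30$, on $W$ we obtain
$$\theta=h\,\frac{\epsilon^{60}}{\Psi^\circ}\,\Bigl(\frac{d\epsilon}{\epsilon}\wedge dw\Bigr)^{\otimes2}.\tag{4}$$
By Step 1, the factor $h\,\epsilon^{60}/\Psi^\circ$ has order at most $0$ along $\epsilon=0$.

**Step 3: comparison with $p=0$.** Let $W'$ be the normalization of $W$ in the function field of $T$. Choose a general point of a divisor of $W'$ over $\epsilon=0$. Near that point, $W'$ has analytic coordinates $(\sigma,w)$ with $\epsilon=\sigma^n$ for some $n\geq1$.

Since $W'$ is normal and $T$ is projective, the rational map $W'\dashrightarrow T$ is defined at this point. The image lies over a general point of the boundary curve. By (F3), $\tau$, $z$ and $p$ are therefore holomorphic functions of $(\sigma,w)$. Also, $p$ vanishes exactly where $\sigma=0$. So $p=\sigma^m\eta$ with $m\ge1$ and $\eta$ a unit, and
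$$2\pi i\,\omega=d\tau\wedge dz\wedge\Bigl(m\frac{d\sigma}{\sigma}+\frac{d\eta}{\eta}\Bigr).\tag{5}$$

We have $d\epsilon/\epsilon=n\,d\sigma/\sigma$, so (4) shows that $\theta$ has a pole along $\sigma=0$. Since $C_{10}$ is holomorphic in $(\tau,z,p)$, the form $\omega$ has a pole there too. By (5), the Jacobian $\det\bigl(\partial(\tau,z)/\partial w\bigr)$ is not identically zero on $\sigma=0$. Hence the values of $(\tau,z)$ on $\sigma=0$ contain a nonempty open subset of $\mathbb H\times\mathbb C^8$.

The leading Fourier–Jacobi coefficient of $F^\circ$ is a nonzero meromorphic function of $(\tau,z)$. It is thus finite and nonzero at a general point of $\sigma=0$. Computing the order of $F^\circ$ along $\sigma=0$ in two ways gives
$$n\,\nu(F)=m\operatorname{ord}F .$$
For $F=B_1$ this says that the integer $\operatorname{ord}B_1$ equals $n/m>0$. By Lemma 1 it is at most $1$. Hence $m=n$. ∎

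## 5. Proof of the theorem

**(a)** Lemma 1 gives the first two conditions in (S). Proposition 2 gives $\operatorname{ord}A_i=i$ and $\operatorname{ord}B_j=j$.

**(b)** Let $(\hat C_k)$ also satisfy (S), with associated data $\hat f,\hat g,\hat A_i,\hat B_j$. The spaces $M_4$ and $M_{10}$ are one-dimensional, so the first two conditions force $\hat C_4=C_4$ and $\hat C_{10}=C_{10}$. Both tuples therefore use the same translation $t=s+t_0$.

Suppose that $\hat f-f$ or $\hat g-g$ is nonzero, and let $F$ be its leading coefficient. A leading coefficient is unchanged by translation. In the variable $t$ we see that $F\in M_*$. In the variable $s$ we see that
$$F=\hat A_i-A_i\ \ (i\ge2)\qquad\text{or}\qquad F=\hat B_i-B_i\ \ (i\ge1).$$
So $F$ has weight at most $6i+6$, and $\nu(F)=\operatorname{ord}F\ge i$ by Proposition 2.

A monomial of index $m$ with $a$ factors of type $A$ and $b$ factors of type $B$ has weight $6m+4a+6b$. Every monomial of $F$ therefore has $4a+6b\le6$, so it is a single variable. The variables have distinct weights. Hence $F$ is a nonzero constant multiple of $A_i$ or of $B_i$, respectively.

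But neither of these is a polynomial in the $C_k$. To see this, set all $C_k$ other than $C_4$ and $C_{10}$ equal to zero. Then
$$f=C_4\,(s^4-6t_0^2s^2-8t_0^3s-3t_0^4),\qquad g=(s+t_0)^7 .$$
So $A_i$ becomes a nonzero multiple of $C_{10}^i/C_4^{i-1}$, and $B_i$ becomes a nonzero multiple of $(C_{10}/C_4)^{i+1}$. This contradicts $F\in M_*$. Thus $\hat f=f$ and $\hat g=g$.

**(c)** By the definition of the $\varphi_k$, the tuple $\bigl(-\frac14(-12)^{k/2}\varphi_k\bigr)$ satisfies (S). By (a) and (b) it is the geometric tuple. ∎

### Sources of the ideas

The translation (2) and the scaling in Step 1 are Sakai's [S1]. The plan of verifying (S) for the geometric tuple and then using uniqueness is that of [CMW2]. Step 3 writes out a standard fact of birational geometry: a smooth divisor on a smooth variety is the only log canonical place of the pair [KM, §2.3]. Weighted projective spaces are known to appear in the Type II boundary of moduli of elliptic K3 surfaces; see [ABE], which builds on work of Looijenga. The comparison of weight and index in (b) is in the spirit of Sakai's work on $E_8$ Jacobi forms [S2].

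## References

[ABE] V. Alexeev, A. Brunyate, P. Engel, *Compactifications of moduli of elliptic K3 surfaces: stable pair and toroidal*, arXiv:2002.07127.

[AMRT] A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, *Smooth Compactifications of Locally Symmetric Varieties*, 2nd ed., Cambridge University Press, 2010.

[CD] A. Clingher, C. Doran, *Lattice polarized K3 surfaces and Siegel modular forms*, Adv. Math. 231 (2012).

[CMW1] A. Clingher, A. Malmendier, B. Williams, *On the Vinberg family of K3 surfaces*, arXiv:2606.07849.

[CMW2] A. Clingher, A. Malmendier, B. Williams, *Orthogonal modular forms and E-string limits for $U\oplus D_8(-1)$-polarized K3 surfaces*, arXiv:2609.37420.

[DKW] C. Dieckmann, A. Krieg, M. Woitalla, *The graded ring of modular forms on the Cayley half-space of degree two*, Ramanujan J. 48 (2019).

[HU] K. Hashimoto, K. Ueda, *The ring of modular forms for the even unimodular lattice of signature (2,10)*, Proc. Amer. Math. Soc. 150 (2022); arXiv:1406.0332.

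[I] H. Inose, *Defining equations of singular K3 surfaces and a notion of isogeny*, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977).

[K] A. Kumar, *K3 surfaces associated with curves of genus two*, Int. Math. Res. Not. (2008).

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[M] S. Ma, *Vector-valued orthogonal modular forms*, arXiv:2209.10135.

[S1] K. Sakai, *F-theory on K3 surfaces and orthogonal modular forms*, arXiv:2609.10669.

[S2] K. Sakai, *The ring of Weyl invariant $E_8$ Jacobi forms*, arXiv:2410.12907.

[SS] M. Schütt, T. Shioda, *Elliptic surfaces*, Adv. Stud. Pure Math. 60 (2010).
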